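\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathbf{m}}
\newcommand{\nak}{\mathfrak{n}}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{\bf\Large Hochschild cohomology in all degrees and\\ semisimple deformations of Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
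\maketitle

{\noindent\small{\bf Abstract:} In this paper, we compute the Hochschild cohomology groups of Brauer graph algebras in every degree, over any field, and without assuming that the graph is bipartite. We do the same for graded Brauer graph algebras, where the answer is expressed through winding numbers. We then determine exactly which ungraded Brauer graph algebras deform to semisimple algebras.}

\section{Introduction}

A Brauer graph algebra $B_\Gamma$ is a finite dimensional symmetric algebra built from a ribbon graph $\Gamma$ whose vertices carry multiplicities $\m(v)$. Opper and Zvonareva \cite{OZ} classified these algebras up to derived equivalence by means of surfaces with line fields. Since Hochschild cohomology is a derived invariant, one expects to read it off from the surface.

In all degrees, this has been achieved for particular families, including Brauer tree algebras \cite{EH,Holm}, tame blocks of group algebras \cite{Holm2}, a tame Hecke algebra \cite{ES}, and cycles of constant multiplicity \cite{ST}. For general graphs, $\hh^1$ was studied in \cite{CSS,LX}. The closest work to ours is that of Liu, Wang and Xing \cite{LWX}, who determined $\hh^2(B_\Gamma)$ when $\Gamma$ is bipartite, the grading is trivial, and the field is algebraically closed of characteristic zero. They leave open the non-bipartite case, the higher degrees and the graded case.

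Our aim is to remove all of these restrictions. Let $\kk$ be any field. Let $V$ and $E$ be the sets of vertices and edges of $\Gamma$, and let $\ell(F)$ be the perimeter of a face $F$. Put
$$\mu=\sum_{v\in V}(\m(v)-1),\qquad V'=\{v\in V\mid \m(v)\neq0\text{ in }\kk\}.$$
Let $\delta_{\rm m}=1$ if $V'=V$, and let $\delta_{\rm b}=1$ if $\Gamma$ is bipartite or $\operatorname{char}\kk=2$. Otherwise these numbers are $0$. Define
\begin{align*}
\Psi(u)&=|E|+\frac{\mu+(|E|-|V'|)u}{1-u}+\frac{(1+u)(1+\delta_{\rm m}u)(1+\delta_{\rm b}u^2)}{1-u^4},\\[4pt]
\Phi_\ell(u)&=\begin{cases}
\dfrac{u^{\ell-1}(1+u)}{(1-u)(1-u^\ell)},&\text{if $\ell$ is even or $\operatorname{char}\kk=2$;}\\[10pt]
\dfrac{u^{\ell-1}(1+u)}{1-u^{2\ell}}+\dfrac{u^{2\ell}(1+u)^2}{(1-u^{2\ell})(1-u^4)},&\text{otherwise.}
\end{cases}
\end{align*}
A \emph{Brauer tree} is a tree with at most one multiplicity greater than $1$. That case is known by \cite{EH,Holm}, and the following theorem covers all the others.

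\begin{theorem}[see Theorem \ref{thm:cohomology}]\label{thm:A}
Let $(\Gamma,\m)$ be a Brauer graph which is not a Brauer tree. Over any field $\kk$,
$$\sum_{n\geq0}\dim_\kk\hh^n(B_\Gamma)\,u^n=\Psi(u)+\sum_F\Phi_{\ell(F)}(u),$$
where $F$ runs over the faces of $\Gamma$.
\end{theorem}

Extracting coefficients gives the following formulas.

\begin{corollary}\label{cor:A}
In the setting of Theorem \ref{thm:A}, let $f_i$ be the number of faces of perimeter $i$.
\begin{enumerate}[(1)]
\item If $\operatorname{char}\kk\neq2$, then
$$\dim_\kk\hh^2(B_\Gamma)=\mu+|E|-|V'|+\delta_{\rm m}+\delta_{\rm b}+2f_1+2f_2+f_3.$$
In characteristic $2$, the term $2f_1$ is replaced by $5f_1$.
\item If $\Gamma$ is bipartite or $\operatorname{char}\kk=2$, then for all $n\geq1$,
$$\dim_\kk\hh^n(B_\Gamma)=\mu+|E|-|V'|+1+\delta_{\rm m}+\sum_F\left(\left\lfloor\frac{n}{\ell(F)}\right\rfloor+\left\lfloor\frac{n+1}{\ell(F)}\right\rfloor\right).$$
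\end{enumerate}
\end{corollary}

For bipartite graphs in characteristic zero, (1) is the formula of \cite[Theorem 1.1]{LWX}. The terms $\delta_{\rm b}$, $\mu$, $|E|-|V'|+\delta_{\rm m}$ and $2f_2$ then count the cocycles of types (A), (B), (C) and (D) of that paper.

The graded Brauer graph algebras of \cite{OZ} are recalled in Subsection \ref{sec:graded}. For them, let $-w(F)$ be the winding number of the boundary component in $F$, and let $\delta_{\rm b}=1$ exactly when the line field is orientable or $\operatorname{char}\kk=2$.

\begin{theorem}[see Theorem \ref{thm:cohomology}]\label{thm:B}
Let $B$ be a graded Brauer graph algebra whose Brauer graph is not a Brauer tree. If $w(F)>0$ for all faces, then
$$\sum_{n}\dim_\kk\hh^n(B)\,u^n=\Psi(u)+\sum_F\Phi_{w(F)}(u).$$
Otherwise $\hh^n(B)$ is infinite dimensional for every $n\geq0$.
\end{theorem}

In \cite[Proposition 4.1]{LWX}, bipartite Brauer graph algebras are deformed to semisimple algebras. It is conjectured there that the existence of such a deformation is governed by the orientability of the line field. We prove that orientability is sufficient. It is not necessary, and in the ungraded case we find all exceptions. Call $\Gamma$ \emph{exceptional} if it has genus $0$, two of its faces have perimeters in $\{1,3\}$, and all other faces are bigons.

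\begin{theorem}[see Proposition \ref{prop:orientable} and Theorem \ref{thm:semisimple}]\label{thm:C}
Let $\kk$ be algebraically closed.
\begin{enumerate}[(1)]
\item A graded Brauer graph algebra has a graded semisimple deformation if its line field is orientable or $\operatorname{char}\kk=2$.
\item If $\operatorname{char}\kk\neq2$, then $B_\Gamma$ has a semisimple deformation if and only if $\Gamma$ is bipartite or exceptional.
\end{enumerate}
\end{theorem}

Instead of a reduction system, we use a presentation $B_\Gamma=\Lambda/\langle z\rangle$, where $\Lambda$ is a quadratic monomial algebra and $z$ is a normal element. The completion of $\Lambda$ is a ribbon graph order; for these orders and their relation to Brauer graph algebras, see Kauer--Roggenkamp \cite{KR} and Gnedin \cite{Gn}. We resolve $B_\Gamma$ by a bimodule version of the construction of Shamash and Eisenbud \cite{Sh,Ei} (for modules over a quotient by a normal element, compare \cite{CCKM}). The resulting complex splits according to conjugacy classes of loops. This splitting makes the higher homotopies in the construction irrelevant, so they never have to be computed. We do not determine the cup product or the Gerstenhaber bracket.

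\medskip
\textbf{Outline.}\; Section \ref{sec:2} introduces the algebras and their gradings. In Section \ref{sec:3}, we construct the resolution and compute Hochschild homology and cohomology. Section \ref{sec:4} treats semisimple deformations. Section \ref{sec:5} contains examples, including corrections to the non-bipartite examples of \cite{LWX}. Appendix \ref{app} contains a case-by-case computation for $\Lambda$.

\section{Brauer graph algebras and their gradings}\label{sec:2}

Paths are composed from right to left. The origin and terminus of a path $p$ are $o(p)$ and $t(p)$, and $D$ denotes the $\kk$-dual.

\subsection{Brauer graph algebras as quotients by a normal element}

Let $\Gamma=(V,H,s,\iota,\rho)$ be a finite connected ribbon graph with at least one edge. Thus $H$ is the set of half-edges, $s(h)$ is the vertex of $h$, the edge of $h$ is $\bar h=\{h,\iota h\}\in E$, and $\rho$ permutes each set $H_v=s^{-1}(v)$ cyclically. We write $\val(v)=|H_v|$. A \emph{face} is an orbit $F$ of $\varphi=\iota\rho$, and its \emph{perimeter} $\ell(F)$ is its cardinality. A Brauer graph is a pair $(\Gamma,\m)$ with $\m\colon V\to\mathbb Z_{>0}$.

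The quiver $Q$ has vertex set $E$ and an arrow $\alpha_h\colon\bar h\to\overline{\rho h}$ for each $h\in H$. We say that $\alpha_h$ is around $s(h)$ and belongs to the face containing $h$. A path of length two is either a \emph{vertex turn} $\alpha_{\rho h}\alpha_h$ or a \emph{face turn} $\alpha_{\varphi h}\alpha_h$. A \emph{vertex path} has only vertex turns, and a \emph{face path} has only face turns.

Let $C_h$ be the closed vertex path of length $\val(s(h))$ starting with $\alpha_h$, and put $c_h=C_h^{\m(s(h))}$. When the starting point does not matter, we write $C_v$ for $C_h$ with $h\in H_v$, and $F$ for the closed face path of length $\ell(F)$ along $F$.

The algebra
$$\Lambda=\kk Q/\langle\alpha_{\varphi h}\alpha_h\mid h\in H\rangle$$
has the vertex paths as a basis. Fix signs $o_h=\pm1$ with $o_{\iota h}=-o_h$.

\begin{definition}
For $\varepsilon\colon H\to\kk^*$, put $z=\sum_{h\in H}\varepsilon_hc_h$ and $B=\Lambda/\langle z\rangle$. The Brauer graph algebra $B_\Gamma$ is the case $\varepsilon_h=o_h$.
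\end{definition}

For general $\varepsilon$, one obtains the quantized Brauer graph algebras of \cite{GSS}.

An automorphism $\psi$ of $\Lambda$ is \emph{diagonal} if it multiplies each path $p$ by a scalar $\psi_p$. We write $\psi_h$ for $\psi_{\alpha_h}$, and extend $\psi_p$ multiplicatively to all paths of $Q$. We call $\psi$ \emph{inner} if $\psi_h=g(\overline{\rho h})/g(\bar h)$ for some $g\colon E\to\kk^*$. For a bimodule $M$, we denote by $M_\psi$ the same space with the right action twisted by $\psi$.

Let $\nu$ be the diagonal automorphism with $\nu_h=\varepsilon_{\rho h}/\varepsilon_h$. We have $\alpha_hz=\varepsilon_h\alpha_hc_h$ and $z\alpha_h=\varepsilon_{\rho h}\alpha_hc_h$. Therefore
\begin{equation}\label{eq:nu}
za=\nu(a)z\quad(a\in\Lambda),\qquad \nu_{C_v}=1,\qquad \nu_F=\prod_{h\in F}\varepsilon_{\iota h}/\varepsilon_h .
\end{equation}
The elements $pz$, for vertex paths $p$, are linearly independent, so $z$ is not a zero divisor. It also follows that $B$ has a basis consisting of the proper subpaths of the $c_h$ (trivial paths included), together with one of $c_h,c_{\iota h}$ for each edge. In particular,
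\begin{equation}\label{eq:cartan}
\dim_\kk eBe'=\sum_{v\in V}\m(v)\,|e\cap H_v|\,|e'\cap H_v|,\qquad \dim_\kk B=\sum_{v\in V}\m(v)\val(v)^2.
\end{equation}

Define $\tr\colon B\to\kk$ by $\tr(c_h)=o_h/\varepsilon_h$ and by zero on the other basis paths. The form $\tr(ab)$ pairs each basis path with its complement, so it is non-degenerate. Taking $a$ to be an arrow shows that
$$\tr(ab)=\tr(b\,\nak(a)),\qquad\text{where } \nak_h=\frac{o_{\rho h}\,\varepsilon_h}{o_h\,\varepsilon_{\rho h}}.$$
Hence $D(B_\psi)\cong B_{\nak\psi^{-1}}$ for every diagonal $\psi$ with $\psi(z)\in\kk z$, and
\begin{equation}\label{eq:duality}
\hh^n(B,B_\psi)\cong D\,\hh_n(B,B_{\nak\psi^{-1}}).
\end{equation}
For $B_\Gamma$, we have $\tr(c_h)=1$ and $\nak=\mathrm{id}$.

\subsection{Graded Brauer graph algebras and surface models}\label{sec:graded}

\begin{definition}
The graded Brauer graph algebra associated with a function $H\to\mathbb Z$, $h\mapsto n_h$, is the algebra $B$ with $\varepsilon_h=(-1)^{n_h}o_h$, graded by $\deg\alpha_h=n_{\rho h}-n_h$.
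\end{definition}

Its commutativity relations are $c_h=(-1)^{\omega(\bar h)}c_{\iota h}$, where $\omega(\bar h)=n_h-n_{\iota h}\bmod 2$. We put $w(F)=\ell(F)-\deg F$. We say that \emph{the line field is orientable} if there is $f\colon V\to\{\pm1\}$ with
\begin{equation}\label{eq:orient}
f(s(\iota h))=-(-1)^{\omega(\bar h)}f(s(h))\qquad(h\in H).
\end{equation}
For $n=0$ we recover $B_\Gamma$; then $w(F)=\ell(F)$, and orientable means bipartite.

These terms come from the surface model of \cite{OZ}. There, $n_h$ records the grading of an arc at one of its ends, $\omega$ is the parity of the winding number of the arc, and $f$ records an orientation of the line field near each puncture. With the sign convention of \cite{LWX}, the boundary component in $F$ has winding number $-w(F)$. Our proofs use only the algebraic definitions. On a Brauer tree, the grading and the signs can be removed by shifting projectives and rescaling arrows.

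\subsection{Conjugacy classes of loops}

Let $\cG$ be the fundamental groupoid of $Q$ modulo the relations $c_h=c_{\iota h}$. We write $\zeta$ for the class of $c_h$ at any object. It is central, since $\alpha_hc_h=c_{\rho h}\alpha_h$. Both $\Lambda$ and $B$ are $\cG$-graded. Giving each arrow around $v$ the \emph{weight} $1/(\m(v)\val(v))$ defines a homomorphism $\cG\to\mathbb Q$ with $\zeta\mapsto1$.

\begin{lemma}\label{lem:classes}
If $(\Gamma,\m)$ is not a Brauer tree, then the following elements of $\cG$, with $j\in\mathbb Z$, are pairwise non-conjugate:
$$\zeta^j,\qquad \zeta^jC_v^r\quad(v\in V,\ 0<r<\m(v)),\qquad \zeta^jF^r\quad(F\text{ a face},\ r\geq1).$$
\end{lemma}

\begin{proof}
In view of the weight, it suffices to distinguish $1$, $C_v^r$ and $F^r$ modulo $\zeta$. Embed $Q$ as the medial graph of $\Gamma$ in the closed oriented surface of $\Gamma$, of genus $g$. The complement consists of discs bounded by the $C_v$ and by the $F$, and the two kinds lie on opposite sides of the arrows. So the vertex group of $\cG/\langle\zeta\rangle$ is
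$$G=\Big\langle a_i,b_i,x_v,y_F\ \Big|\ x_v^{\m(v)}=1,\ \prod_{i=1}^g[a_i,b_i]\prod_vx_v=\prod_Fy_F\Big\rangle,$$
where $x_v$ and $y_F$ are conjugate to $C_v$ and $F$. Eliminating one $y_F$ writes $G$ as the free product of a free group and the groups $\mathbb Z/\m(v)$. Thus $1$ and the $x_v^r$ are pairwise non-conjugate torsion elements.

If there are at least two faces, each pair $F\neq F'$ gives a homomorphism $G\to\mathbb Z$ sending $y_F$ to $1$, $y_{F'}$ to $-1$ and the other generators to $0$. These separate the $y_F^r$ from one another and from torsion elements. If there is one face, then $y_F$ is cyclically reduced of syllable length $4g+|\{v\mid\m(v)>1\}|$, which is at least $2$ by hypothesis. Its positive powers are cyclically reduced of distinct lengths. The conjugacy theorem for free products \cite[Theorem IV.1.4]{LS} finishes the proof.
\end{proof}

\section{The Hochschild cohomology groups of Brauer graph algebras}\label{sec:3}

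\subsection{A bimodule resolution}

Let $W_i$ be the set of face paths of length $i$. As $\Lambda$ is quadratic monomial, it has the projective bimodule resolution $P$ given by
$$P_i=\Lambda\otimes_{\kk Q_0}\kk W_i\otimes_{\kk Q_0}\Lambda,\qquad d[a_1\cdots a_i]=a_1[a_2\cdots a_i]+(-1)^i[a_1\cdots a_{i-1}]a_i,$$
where $p[\gamma]q$ stands for $p\otimes\gamma\otimes q$; see \cite{Ba,Sk}. We grade $P$ by $\cG$, giving $p[\gamma]q$ the degree $p\gamma q$, and let $\nu$ act on all three factors. Put
$$R(x)=xz,\qquad L(x)=z\,\nu^{-1}(x).$$
By \eqref{eq:nu}, both are chain maps of bimodules $P_\nu\to P$.

\begin{lemma}\label{lem:homotopies}
There are bimodule maps $\sigma_i\colon P_{\nu^i}\to P$ of homological degree $2i-1$, multiplying $\cG$-degrees by $\zeta^i$, such that
$$\sigma_0=d,\qquad d\sigma_1+\sigma_1d=L-R,\qquad \sum_{a+b=i}\sigma_a\sigma_b=0\quad(i\geq2),$$
and
\begin{equation}\label{eq:sigma}
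\sigma_1[e]=\sum_{h\in e}\varepsilon_h\sum_{c_h=p\alpha q,\ \alpha\in Q_1}p[\alpha]q\qquad(e\in E).
\end{equation}
\end{lemma}

\begin{proof}
A bimodule map $P_{\nu^i}\to P$ commutes with $R$, since $\nu(z)=z$. If it multiplies degrees by $\zeta^i$, then it also commutes with $\nu$, which acts through a character of $\cG$ that is trivial on $\zeta$. Hence it commutes with $L$.

Suppose that $\sigma_a$ is defined for $a<i$. Put $f_1=L-R$, and for $i\geq2$ put $f_i=-\sum\sigma_a\sigma_b$, summed over $a,b\geq1$ with $a+b=i$. For $i\geq2$,
$$f_id-df_i=\sum(f_a\sigma_b-\sigma_af_b)=(L-R)\sigma_{i-1}-\sigma_{i-1}(L-R)=0.$$
We define $\sigma_i[\gamma]$, by induction on the length of $\gamma$, as a homogeneous preimage under $d$ of the cycle $f_i[\gamma]-\sigma_id[\gamma]$. This cycle has positive homological degree, and is therefore a boundary, unless $i=1$ and $\gamma=e$ is trivial. In that case \eqref{eq:sigma} is a preimage, since its image under $d$ telescopes to $z[e]-[e]z$.
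\end{proof}

Put $\bar P=B\otimes_\Lambda P\otimes_\Lambda B=P/(zP+Pz)$. Let $\xi_j$ be a symbol of homological degree $2j$ and $\cG$-degree $\zeta^j$.

\begin{proposition}\label{prop:resolution}
The algebra $B$ has the $\cG$-graded projective bimodule resolution
$$X=\bigoplus_{j\geq0}\bar P_{\nu^j}\,\xi_j,\qquad \partial(x\xi_j)=\sum_{i=0}^j\sigma_i(x)\xi_{j-i}.$$
\end{proposition}

\begin{proof}
Since $L$ and $R$ vanish on $\bar P$, we have $\partial^2=0$. The complex $P'=P\otimes_\Lambda B$ has homology $B$, concentrated in degree $0$, and consists of projective left $\Lambda$-modules. As $z$ is not a zero divisor, the sequence
$$0\to P'\xrightarrow{L}P'\to\bar P\to0$$
is exact. On $P'$ we have $L=d\sigma_1+\sigma_1d$. It follows that $\HO_0(\bar P)=\HO_0(P')=B$, that $\HO_i(\bar P)=0$ for $i\geq2$, and that the connecting map $\HO_1(\bar P)\to\HO_0(P')$ is bijective. For $x\in P_0'$ we have $d\sigma_1x=Lx$, so the connecting map sends $\sigma_1x$ to $x$. Thus $\sigma_1\colon\HO_0(\bar P)\to\HO_1(\bar P)$ is bijective.

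Now filter $X$ by $j$. The first differential of the spectral sequence is $\sigma_1$, so the second page consists only of $\HO_0(\bar P)\xi_0=B$.
\end{proof}

\subsection{Hochschild homology with twisted coefficients}

For a diagonal automorphism $\psi$, let $\cC(\psi)$ be the quotient of $P$ by the span of the elements $ax-x\psi(a)$. Define $\bar\cC(\psi)$ in the same way from $\bar P$. The complex $\cC(\psi)$ has a basis of elements $[\gamma]p$, where $\gamma$ is a face path, $p$ is a vertex path, and $\gamma p$ is closed. It is the direct sum of subcomplexes, called \emph{pieces}, indexed by the closed path $\gamma p$ up to rotation.

The next lemma is a twisted form of a known computation \cite{Sk,CSSS}. We prove it in Appendix \ref{app}.

\begin{lemma}\label{lem:pieces}
The following are the only pieces of $\cC(\psi)$ with non-zero homology.
\begin{enumerate}[(1)]
\item The piece of $e\in E$, which is spanned by $[e]$ in degree $0$.
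\item The piece of $C_v^r$, for $r\geq1$ and $\psi_{C_v}=1$. Write $\psi_h=\tau_{\rho h}/\tau_h$ and $C_h^r=p_h\alpha_h$ for $h\in H_v$. The homology has a basis consisting of the common class $x_v$ of the elements $\tau_h^{-1}[\bar h]C_h^r$, in degree $0$, and of $y_v=\sum_{h\in H_v}\tau_{\rho h}^{-1}[\alpha_h]p_h$, in degree $1$.
\item The piece of $F^r$, for $r\geq1$ and $\psi_F=(-1)^{(r+1)\ell(F)}$. The homology is one-dimensional in degrees $r\ell(F)-1$ and $r\ell(F)$, and zero elsewhere.
\end{enumerate}
\end{lemma}

Suppose that $\psi(z)=\kappa z$. Then $zx=\kappa xz$ in $\cC(\psi)$. So there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\cC(\psi\nu)\xrightarrow{R}\cC(\psi)\to\bar\cC(\psi)\to0,
\end{equation}
and $L=\kappa R\nu^{-1}$ as maps $\cC(\psi\nu)\to\cC(\psi)$. Let $\Delta$ be the connecting map of \eqref{eq:ses}. For a cycle $x\in\cC(\psi\nu)$ we have $d\sigma_1x=(L-R)x$, and hence
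\begin{equation}\label{eq:key}
\Delta(\sigma_1x)=(\kappa\nu^{-1}-1)x.
\end{equation}
We also note that $R$ maps the piece of $C_v^r$ isomorphically onto the piece of $C_v^{r+\m(v)}$ for each $r\geq1$, since it matches their bases up to non-zero scalars.

Now let $\theta$ be diagonal with $\theta(z)=\kappa z$. Since $X_\theta$ resolves $B_\theta$, the homology $\hh_*(B,B_\theta)$ is computed by
$$Y=\bigoplus_{j\geq0}\bar\cC(\theta\nu^j)\,\xi_j.$$
This complex splits over the conjugacy classes of $\cG$, with $[\gamma]p\,\xi_j$ lying in the class of $\zeta^j\gamma p$. Put $U=\{v\in V\mid\theta_{C_v}=1\}$. Let $\delta_j=1$ if $\theta\nak^{-1}\nu^{j-1}$ is inner, and $\delta_j=0$ otherwise.

\begin{theorem}\label{thm:homology}
Suppose that $(\Gamma,\m)$ is not a Brauer tree, and let $\varepsilon$ be arbitrary. The summands of $\hh_*(B,B_\theta)$ have the following Poincar\'e polynomials, where $r\geq1$ and $\ell=\ell(F)$. A summand is zero if its class is not listed or if the stated condition fails in $\kk$.
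$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{class}&\text{condition}&\text{Poincar\'e polynomial}\\ \hline
1&&|E|\\
\zeta^j,\ j\geq1&\kappa=1&u^{2j-2}(1+u)\big(\delta_j+(|E|-|U\cap V'|+\delta_{\rm m}\delta_j)u\big)\\
\zeta^jC_v^r,\ j\geq0,\ r<\m(v)&v\in U&u^{2j}(1+u)\\
F^r&\theta_F=(-1)^{(r+1)\ell}&u^{r\ell-1}(1+u)\\
\zeta^jF^r,\ j\geq1&\theta_F\nu_F^j=(-1)^{(r+1)\ell},\ \nu_F^r=\kappa&u^{r\ell+2j-2}(1+u)^2
\end{array}$$
\end{theorem}

\begin{proof}
Filter $Y$ by $j$. Column $j$ of the first page of the spectral sequence is $\HO_*(\bar\cC(\theta\nu^j))\xi_j$, and the first differential is $\sigma_1$.

We apply Lemmas \ref{lem:classes} and \ref{lem:pieces} to the long exact sequence of \eqref{eq:ses}, in which $R$ multiplies classes by $\zeta$. If the target class is $\zeta^a$ with $a\geq2$, or $\zeta^aC_v^r$ with $a\geq1$, then $R$ is bijective on homology. So $\HO_*(\bar\cC(\psi))$ is supported on the classes
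$$1,\qquad\zeta,\qquad C_v^r\ \ (0<r<\m(v)),\qquad F^r,\qquad\zeta F^r.$$
In the classes $1$, $C_v^r$ and $F^r$, it agrees with $\HO_*(\cC(\psi))$. In the class $\zeta F^r$, the map $\Delta$ identifies it with the homology of the piece $F^r$ of $\cC(\psi\nu)$, shifted up by one.

By Lemma \ref{lem:classes}, each conjugacy class therefore meets at most two columns of the first page, and these are adjacent. Thus all later differentials vanish. The classes $1$, $\zeta^jC_v^r$ and $F^r$ meet only one column, which gives their rows of the table. For the other two rows, fix $j\geq1$ and put $\psi=\theta\nu^{j-1}$.

\emph{The class $\zeta^jF^r$.} Both column $j$ and column $j-1$ are identified with the homology of the piece $F^r$ of $\cC(\theta\nu^j)$. If this is non-zero, the total degrees are $r\ell+2j-1$ and $r\ell+2j$ in column $j$, and $r\ell+2j-2$ and $r\ell+2j-1$ in column $j-1$. By \eqref{eq:key}, the differential is the scalar $\kappa\nu_F^{-r}-1$. This gives the last row.

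\emph{The class $\zeta^j$.} Column $j$ is $\kk^E$, in total degree $2j$. Column $j-1$ consists of the components $\bar\HO_0$ and $\bar\HO_1$ of $\HO_*(\bar\cC(\psi))$ in the class $\zeta$. They lie in an exact sequence
$$0\to\bigoplus_{v\in U}\kk y_v\to\bar\HO_1\xrightarrow{\Delta}\kk^E\xrightarrow{R}\bigoplus_{v\in U}\kk x_v\to\bar\HO_0\to0,$$
where $x_v,y_v$ belong to the piece of $C_v^{\m(v)}$. If $\kappa\neq1$, then $U=\emptyset$, because $\theta_{C_v}^{\m(v)}=\kappa$. In this case the differential is bijective by \eqref{eq:key}.

Let $\kappa=1$. Then $\sigma_1[e]$ is already a cycle in $\cC(\psi)$. For $s(h)\in U$, a term $p[\alpha_k]q$ in \eqref{eq:sigma} equals $\tau_h\tau_{\rho k}^{-1}[\alpha_k]qp$, and each arrow around $s(h)$ occurs $\m(s(h))$ times. So in homology,
$$R[e]=\sum_{h\in e,\ s(h)\in U}\varepsilon_h\tau_h\,x_{s(h)},\qquad \sigma_1[e]=\sum_{h\in e,\ s(h)\in U}\m(s(h))\,\varepsilon_h\tau_h\,y_{s(h)}.$$
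The dual of the cokernel of $R$ is the space of functions $f\colon V\to\kk$, supported on $U$, with $\sum_{h\in e}\varepsilon_h\tau_hf(s(h))=0$ for every edge $e$. Since $\Gamma$ is connected, a solution which vanishes at one vertex is zero. So this space has dimension at most one, and it is zero unless $U=V$. For a non-zero solution, $g(\bar h)=o_h\varepsilon_h\tau_hf(s(h))$ is well defined and satisfies
$$g(\overline{\rho h})/g(\bar h)=\psi_h\nak_h^{-1}.$$
Conversely, such a function $g$ forces $U=V$ and gives a non-zero solution. Hence $\dim\bar\HO_0=\delta_j$.

The same argument for functions supported on $U\cap V'$ shows that $\sigma_1$ has rank $|U\cap V'|-\delta_{\rm m}\delta_j$ on $\kk^E$. This gives the dimensions in degrees $2j-2$ and $2j$. By the exact sequence, the Euler characteristic of the two columns is zero. So the dimension in degree $2j-1$ is the sum of the other two.
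\end{proof}

\subsection{Hochschild cohomology in all degrees}

By \eqref{eq:duality}, taking $\theta=\nak$ in Theorem \ref{thm:homology} gives $\hh^*(B)$ for every $\varepsilon$. More generally, assign integer degrees to the arrows so that $z$ is homogeneous, of degree $N$, and put $\pi(a)=(-1)^{\deg a}a$. By the Koszul sign rule, the graded Hochschild cochains of internal degree $q$ form the degree $q$ part of the ordinary Hochschild complex with coefficients in $B_{\pi^q}$. The form $\tr$ is supported in degree $N$. So the Hochschild cohomology of the graded algebra $B$ is
\begin{equation}\label{eq:graded}
\hh^n(B)=\prod_{q\in\mathbb Z}\hh^{n-q}(B,B_{\pi^q})_q\cong\prod_{q\in\mathbb Z}D\big(\hh_{n-q}(B,B_{\nak\pi^q})_{N-q}\big).
\end{equation}
The internal degree is constant on each conjugacy class of $\cG$, so Theorem \ref{thm:homology} determines every factor. We carry this out for the algebras of Subsection \ref{sec:graded}. Below, $\mathbf 1(\cdot)$ is $1$ if the condition holds in $\kk$ and $0$ otherwise.

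\begin{theorem}\label{thm:cohomology}
Let $B$ be a graded Brauer graph algebra whose Brauer graph is not a Brauer tree. Then $\dim_\kk\hh^n(B)\in\mathbb Z_{\geq0}\cup\{\infty\}$ is the coefficient of $u^n$ in $\Psi(u)+\sum_F\widetilde\Phi_{w(F)}(u)$, where
$$\widetilde\Phi_w=\sum_{r\geq1}\mathbf 1\big((-1)^{(r+1)w}=1\big)\,u^{rw-1}(1+u)+\sum_{r,j\geq1}\mathbf 1\big((-1)^{rw}=(-1)^{(j+1)w}=1\big)\,u^{rw+2j-2}(1+u)^2.$$
In particular, Theorems \ref{thm:A} and \ref{thm:B} hold.
\end{theorem}

\begin{proof}
Here $N=0$, $\nak=\pi$, $\nu^2=\mathrm{id}$ and $\nu_F=(-1)^{w(F)}$. All twists in \eqref{eq:graded} have $\kappa=1$ and $U=V$.

The classes $\zeta^j$ and $\zeta^jC_v^r$ have internal degree $0$, so they are counted with $q=0$ and $\theta=\nak$. Then $\delta_j=1$ for odd $j$. For even $j$, we have $\delta_j=1$ exactly when $\nu$ is inner, that is, when $\varepsilon_h=g(\bar h)f(s(h))$ for some $g\colon E\to\kk^*$ and $f\colon V\to\kk^*$. This says that \eqref{eq:orient} has a solution in $\kk^*$, so $\delta_j=\delta_{\rm b}$. The first three rows of the table now add up to $\Psi(u)$.

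The class $\zeta^jF^r$ is counted with $q=-r\deg F$ and $\theta=\pi^{q+1}$. Thus $\theta_F=(-1)^{(r+1)\deg F}$. With $w=w(F)$, the conditions of the table become $(-1)^{(r+1+j)w}=1$ and, for $j\geq1$, $(-1)^{rw}=1$. The shift by $q$ replaces $r\ell$ by $rw$ in the exponents. This gives $\widetilde\Phi_w$.

If $(-1)^w=1$ in $\kk$, then all terms of $\widetilde\Phi_w$ occur. Otherwise the first sum is over odd $r$, and the second is over even $r$ and odd $j$. For $w>0$, summing the geometric series gives $\widetilde\Phi_w=\Phi_w$. For $w\leq0$, every non-negative even integer equals $rw+2j-2$ for infinitely many of the pairs $(r,j)$ that occur. So the coefficient of $u^n$ is infinite for all $n\geq0$.
\end{proof}

\section{Semisimple deformations of Brauer graph algebras}\label{sec:4}

In this section $\kk$ is algebraically closed, and Brauer trees are allowed. Let $\cO=\kk[[t]]$, and let $K$ be an algebraic closure of $\kk((t))$. A \emph{deformation} of a finite dimensional algebra $B$ is an $\cO$-algebra $A$, free of finite rank, with $A/tA\cong B$. It is \emph{semisimple} if $K\otimes_\cO A$ is semisimple. We write $\bar y$ for the reduction of $y\in A$, and $\cS$ for the class of algebras having a semisimple deformation.

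\subsection{Constructions}

\begin{lemma}\label{lem:reductions}
\begin{enumerate}[(1)]
\item The class $\cS$ is closed under finite products and Morita equivalence.
\item If $B_\Gamma\in\cS$, then $B_{\Gamma'}\in\cS$ for every connected subgraph $\Gamma'$ with the induced cyclic orders and multiplicities.
\item Let $T\in\cS$ satisfy $\dim T=\dim B_\Gamma$. Suppose that $T$ is a quotient of $\kk Q$ in which each of the elements $\alpha_{\varphi h}\alpha_h$ and $c_h-c_{\iota h}$ is a linear combination of paths of smaller weight. Then $B_\Gamma\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Idempotents lift to deformations. So $\cS$ is closed under products, matrix algebras and corner algebras $eBe$, which proves (1). If $e$ is the sum of the edges of $\Gamma'$, then comparing the bases gives $eB_\Gamma e\cong B_{\Gamma'}$, which proves (2).

For (3), filter $T$ by weight. Then $\operatorname{gr}T$ is a quotient of $B_\Gamma$ of the same dimension, so $B_\Gamma\cong\operatorname{gr}T$ is a degeneration of $T$. In the variety of algebra structures of a given dimension, the semisimple algebras form an open set (see \cite{Ga}). By curve selection, its closure consists exactly of the members of $\cS$. Hence $\cS$ is closed under degeneration.
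\end{proof}

For $v\in V$ and a non-zero scalar $\lambda$, let $M(v,\lambda)$ be the $\Lambda$-module with basis $H_v$ defined as follows. The vector $h$ lies at $\bar h$. For $h\in H_v$, the arrow $\alpha_h$ sends $h$ to a multiple of $\rho h$ and kills the other basis vectors, and the product of these coefficients is $\lambda$. All other arrows act by zero. Then $C_h$ acts as $\lambda$ times the projection onto $h$. So these modules are absolutely simple and pairwise non-isomorphic.

The following construction extends the deformation of type (A) in \cite{LWX}.

\begin{proposition}\label{prop:orientable}
Let $B$ be a graded Brauer graph algebra. If its line field is orientable or $\operatorname{char}\kk=2$, then $B$ has a graded deformation $A$, with $\deg t=0$, such that
$$K\otimes_\cO A\cong\prod_{v\in V}\mathrm M_{\val(v)}(K)^{\m(v)}.$$
\end{proposition}

\begin{proof}
Choose $f$ satisfying \eqref{eq:orient} in $\kk$. After rescaling the relation at each edge, we may assume that $\varepsilon_h=f(s(h))$. Put $g_v(X)=X^{\m(v)}$ for $v\in V'$, and $g_v(X)=X^{\m(v)}+tX$ otherwise. Let $A$ be the quotient of $\cO\otimes_\kk\Lambda$ by the ideal generated by
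$$\sum_{h\in H}f(s(h))\,g_{s(h)}(C_h)-t.$$
This element has degree $0$, and it differs from $z$ by $t$ times terms of smaller weight. Thus $A/tA=B$, and by induction on the weight the basis paths of $B$ span $A$.

The polynomial $f(v)g_v(X)-t$ has $\m(v)$ distinct non-zero roots $\lambda\in K$. Each gives a simple $K\otimes A$-module $M(v,\lambda)$. So $K\otimes A$ maps onto the stated product, whose dimension is $\dim B$ by \eqref{eq:cartan}. Therefore the spanning set is a basis and the map is bijective.
\end{proof}

We will use the following observation several times. If $|E|>1$, deleting an edge between two distinct faces of perimeters $\ell,\ell'$ merges them into a face of perimeter $\ell+\ell'-2$. It preserves connectedness, the genus and the other faces. In a non-bipartite graph, a bigon is bounded by two distinct parallel edges. Deleting one of them removes a bigon, leaves the other perimeters unchanged, and keeps the graph non-bipartite.

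\begin{proposition}\label{prop:exceptional}
If $\Gamma$ is exceptional, then $B_\Gamma\in\cS$ for every multiplicity function.
\end{proposition}

\begin{proof}
Each step applies Lemma \ref{lem:reductions}(3), and the dimensions are checked with \eqref{eq:cartan}.

\emph{Reduction to $\m=1$.} Let $B^1$ be the algebra of $(\Gamma,1)$. Choose monic polynomials $g_v$ of degree $\m(v)$, with distinct roots, such that $g_v\equiv X\bmod X^2$. Put $T=B^1\times\prod\operatorname{End}_\kk M(v,\lambda)$, where $v\in V$ and $\lambda$ runs over the non-zero roots of $g_v$. By the Chinese remainder theorem, $T$ is a quotient of $\Lambda$. It satisfies $g_{s(h)}(C_h)=g_{s(\iota h)}(C_{\iota h})$. Thus $B^1\in\cS$ implies $B_\Gamma\in\cS$.

\emph{Removal of bigons.} Let a bigon have edges $e_1,e_2$ and arrows $\alpha\colon e_1\to e_2$, $\beta\colon e_2\to e_1$. Identifying $e_1$ with $e_2$ gives a graph $\Gamma'$ and a map $e\mapsto e'$ on edges. The algebra $T=\bigoplus_{e,f\in E}e'B_{\Gamma'}f'$ is Morita equivalent to $B_{\Gamma'}$. Send $\alpha$ and $\beta$ to the mutually inverse elements given by $e_1'=e_2'$, and send the other arrows to the corresponding arrows of $\Gamma'$. This is a surjection $\kk Q\to T$. All relations of $B_\Gamma$ hold in $T$, except that $\beta\alpha=e_1$ and $\alpha\beta=e_2$. Thus $B_{\Gamma'}\in\cS$ implies $B_\Gamma\in\cS$.

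We are left with a plane graph having two faces, of perimeters $1$ or $3$. It is a triangle, or a loop with at most one pendant edge on each side.

\emph{The triangle.} There are arrows $a_i\colon e_i\to e_{i+1}$ and $b_i\colon e_{i+1}\to e_i$ for $i\in\mathbb Z/3$, all of the same weight. Omitting indices, the relations are $aa=bb=0$ and $ab=ba$. Let $T$ be the path algebra of the $a_i$ modulo paths of length $4$, and send $b_i$ to $a_{i+2}a_{i+1}$. Then $aa=b$, $bb=0$ and $ab=ba$ in $T$. Since $T$ is the algebra of a star with three edges, $T\in\cS$ by Proposition \ref{prop:orientable}.

\emph{The loop.} By Lemma \ref{lem:reductions}(2), we may assume that both pendant edges $e_1,e_2$ are present. Let $e_0$ be the loop. There are arrows $a_i\colon e_0\to e_i$ and $b_i\colon e_i\to e_0$ of weight $1/4$, and loops $\beta_i$ at $e_i$ of weight $1$. With $x_i=b_ia_i$, the relations are
$$x_1x_2=x_2x_1,\qquad\beta_i=a_ix_{3-i}b_i,\qquad a_ib_i=\beta_ia_i=b_i\beta_i=0.$$
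Let $Z=\kk[x_1,x_2]/\langle x_1^2-x_1,x_2^2-x_2\rangle$ and $T=\operatorname{End}_Z(Z\oplus Zx_1\oplus Zx_2)$. This is a semisimple algebra of dimension $18$. It is generated by the projections $a_i\colon Z\to Zx_i$, the inclusions $b_i$, and the idempotents. Define $\beta_i$ by the second relation. The first relation holds in $T$, and the last three become $a_ib_i=e_i$, $\beta_ia_i=a_ix_{3-i}$ and $b_i\beta_i=x_{3-i}b_i$. Their right sides have smaller weight.
\end{proof}

\subsection{Obstructions}

Let $A$ be a deformation of $B=B_\Gamma$. We fix lifts of the idempotents $e\in E$ which are orthogonal and sum to $1$. All lifts of paths are chosen compatibly with them. Call a face \emph{large} if its perimeter is at least $4$.

\begin{lemma}\label{lem:lift}
The arrows of a large face $F$ have lifts $a_h\in A$ with $a_{\varphi h}a_h=0$ for all $h\in F$.
\end{lemma}

\begin{proof}
For $i\geq1$, let $\cC_i^F(\psi)$ be spanned by the $[\gamma]p$ with $\gamma\in W_i$ running along $F$. The resulting decomposition over the faces is respected by $R$, and by $d\colon\cC_{i+1}\to\cC_i$ for $i\geq1$. We first show that
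\begin{equation}\label{eq:faceexact}
\bar\cC_3^F(\mathrm{id})\to\bar\cC_2^F(\mathrm{id})\to\bar\cC_1^F(\mathrm{id})
\end{equation}
is exact. Let $x\in\cC_2^F(\mathrm{id})$ satisfy $dx=Ry$. Then $y\in\cC_1^F(\nu)$ is a cycle. The pieces $F^r$ lie in degrees at least $3$, so by Lemma \ref{lem:pieces} the class of $y$ lies in the pieces $C_v^r$. There $R$ is injective on homology. Hence $y=dy'$, and we may take $y'\in\cC_2^F(\nu)$. The cycle $x-Ry'$ has no component in any piece of type (3), so it is a boundary. This proves exactness.

Now suppose that lifts satisfy $a_{\varphi h}a_h=t^nf_h$ with $n\geq1$. Associativity gives $\alpha_{\varphi^2h}\bar f_h=\bar f_{\varphi h}\alpha_h$. Dualizing \eqref{eq:faceexact} by the symmetric form $\tr$ shows that such a family has the form $\bar f_h=\alpha_{\varphi h}\bar g_h+\bar g_{\varphi h}\alpha_h$. After replacing $a_h$ by $a_h-t^ng_h$, the products are divisible by $t^{n+1}$. The process converges because $\cO$ is complete.
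\end{proof}

\begin{proposition}\label{prop:large}
Let $\operatorname{char}\kk\neq2$ and $B_\Gamma\in\cS$. Then the edges on the boundary of any large face $F$ form a bipartite subgraph.
\end{proposition}

\begin{proof}
Let $A$ be a semisimple deformation, and lift the arrows of $F$ as in Lemma \ref{lem:lift}. We attach a non-zero element $\chi(b)\in\cO$ to each lifted arrow $b$. We show that it changes sign at each step along $F$, and that it depends only on the vertex which $b$ is around. Consecutive arrows of $F$ are around the two ends of a boundary edge, so this gives the required $2$-colouring.

Multiplication by the successive arrows of $F$ gives periodic complexes of projective left modules and of projective right modules over $B$. The basis of $B$ shows that they are exact; they are the analogues of Green's walk \cite{Gr}. By Nakayama's lemma, the lifted complexes are exact too. In particular, $Ab$ and $bA$ are kernels of maps between free $\cO$-modules, and so are pure submodules of $A$.

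\emph{Step 1: definition of $\chi$.} Let $a,b,c$ lift consecutive arrows $\alpha,\beta=\alpha_k,\gamma$ of $F$, so that $ba=cb=0$. The basis paths $p$ from $t(\beta)$ to $o(\beta)$ outside $\alpha B+B\gamma$ are those with $p\beta=C_k^i$, for $1\leq i\leq\m(s(k))$. (If $\beta$ is a loop of $Q$, then $\rho k=k$, since $F$ is not a monogon.) The elements $\beta C_k^i$ with $i<\m(s(k))$ are linearly independent. Hence, for $\bar y\in o(\beta)Bt(\beta)$,
\begin{equation}\label{eq:trace}
\beta\bar y\beta=0\ \text{ and }\ \tr(\bar y\beta)=0\quad\Longrightarrow\quad\bar y\in\alpha B+B\gamma.
\end{equation}

Since $A[t^{-1}]$ is semisimple, there is a least $N\geq0$ with $t^Nb\in bAb$. We have $N\geq1$, because $\beta$ is a non-zero element of the radical. Consider the space of those $y\in o(\beta)At(\beta)$ for which $byb=r(y)b$ with $r(y)\in\cO$. On it, $y\mapsto t^{-N}r(y)\bmod t$ is a non-zero $\kk$-linear form. If $\tr(\bar y\beta)=0$, then \eqref{eq:trace} gives $y=ay_1+y_2c+ty_3$. So $r(y)b=t\,by_3b$, and $t^{N+1}$ divides $r(y)$. Our linear form is therefore a non-zero multiple of $\tr(\bar y\beta)$. In other words, there is a unique $\chi(b)\in\kk^*t^N$ such that
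\begin{equation}\label{eq:chi}
byb=rb,\ r\in\cO\quad\Longrightarrow\quad r\equiv\tr(\bar y\beta)\,\chi(b)\pmod{t\chi(b)}.
\end{equation}

\emph{Step 2: $\chi(b)=-\chi(a)$.} Choose $y$ with $aya=\chi(a)a$. Then $\tr(\bar y\alpha)=1$. With $e=t(\alpha)$, we have $(\chi(a)e-ay)a=0$. By exactness, $\chi(a)e-ay=y'b$ for some $y'\in eAt(\beta)$. Thus $by'b=\chi(a)b$ and $\tr(\bar y'\beta)=-\tr(\alpha\bar y)=-1$. Now apply \eqref{eq:chi}.

\emph{Step 3: $\chi$ depends only on the vertex.} Let $a,a'$ lift distinct arrows $\alpha,\alpha'$ of $F$ around $v$, and put $m=\m(v)$. Since $\val(v)\geq2$ and $F$ is not a monogon, neither arrow is a loop of $Q$. Choose lifts $p_1,p_2$ of vertex paths such that $ap_1a'p_2$ lifts a cycle $C_v$. Put $p=p_1a'p_2$ and $p'=p_2ap_1$.

The module $Aa\cap aA$ is pure, so its reduction embeds in $B\alpha\cap\alpha B$. As $\alpha$ is not a loop, the latter has basis $\alpha(\bar p\alpha)^i$, $0\leq i<m$. So the elements $a(pa)^i$, $0\leq i<m$, form a basis of $Aa\cap aA$. Consequently $a\,g(pa)=0$ for some monic $g\in\cO[X]$ with $g\equiv X^m\bmod t$. Write $g=g(0)+Xg_1$ and $y=g_1(pa)p$. Then $aya=-g(0)a$ and $\tr(\bar y\alpha)=1$. By \eqref{eq:chi}, $\chi(a)$ is the term of lowest order of $-g(0)$.

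Let $g'$ be the corresponding polynomial for $a'$ and $p'$. We have
$$ap_1a'\,g(p'a')=a\,g(pa)\,p_1a'=0=ap_1a'\,g'(p'a').$$
The elements $ap_1a'(p'a')^i$, $0\leq i<m$, reduce to vertex paths of distinct lengths at most $m\,\val(v)$. So they are linearly independent. Hence $g=g'$ and $\chi(a)=\chi(a')$.
\end{proof}

One graph without large faces needs a separate argument.

\begin{lemma}\label{lem:three}
Let $\operatorname{char}\kk\neq2$, and let $\Gamma$ consist of three loops at one vertex, each bounding a monogon. Then $B_\Gamma\notin\cS$ for every multiplicity $m$.
\end{lemma}

\begin{proof}
The quiver has loops $x_i$ at $e_i$ and arrows $a_i\colon e_i\to e_{i+1}$ for $i\in\mathbb Z/3$, and $a_2a_1=0$ in $B_\Gamma$. Suppose that $A$ is a semisimple deformation.

We first find a one-dimensional representation of $e_1Ae_1$ over $K$. This algebra is a deformation of $\kk\langle x,y\rangle/\langle x^2,y^2,z_0\rangle$, where $z_0=(xy)^m-(yx)^m$. Write $e_1Ae_1=\cO\langle x,y\rangle/I$, and choose lifts $f_1,f_2,f_3\in I$ of the three relations. In the free algebra, $xz_0+z_0x\in\langle x^2\rangle$ and $yz_0+z_0y\in\langle y^2\rangle$. By flatness,
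$$I=\langle f_1,f_2,f_3\rangle+tI,\qquad xf_3+f_3x\in\langle f_1\rangle+tI,\qquad yf_3+f_3y\in\langle f_2\rangle+tI.$$
Let $J$ be the ideal generated by the image of $I$ in the commutative ring $\cO[[x,y]]$. By Nakayama's lemma, $J=(f_1,f_2,f_3)$. So $(2x-tg_1)f_3$ and $(2y-tg_2)f_3$ lie in $(f_1,f_2)$ for some power series $g_1,g_2$.

The ring $\cO[[x,y]]/(f_1,f_2)$ is free of rank $4$ over $\cO$, since $x^2,y^2$ is a regular sequence. Its ideal generated by $f_3$ is a quotient of $\cO[[x,y]]/(2x-tg_1,2y-tg_2)\cong\cO$. Therefore $\cO[[x,y]]/J$ has rank at least $3$. It thus admits an $\cO$-algebra map to $K$, which gives the required representation.

It follows that some simple $K\otimes A$-module $M$ has $\dim e_1M=1$. By \eqref{eq:cartan}, all $e_iAe_j$ have rank $4m$. So $\sum_{M'}(\dim e_iM'-\dim e_jM')^2=0$, where $M'$ runs over the simple modules. Hence $\dim e_iM=1$ for all $i$.

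Denote lifts of the arrows by the same letters. Then $a_2a_1\in t\,e_3Ae_1$, and $e_3Ae_1$ is spanned by paths. Each such path acts on $M$ as $a_2a_1$ times a product of eigenvalues of the $x_i$ and of $a_3a_2a_1$. These eigenvalues are integral over $\cO$. So $(1-tr)a_2a_1$ acts by zero for some integral $r$, and thus $a_1$ or $a_2$ acts by zero. Then $e_1M$ or $e_2M$ is a proper non-zero submodule, a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:semisimple}
Let $\operatorname{char}\kk\neq2$. Then $B_\Gamma\in\cS$ if and only if $\Gamma$ is bipartite or exceptional.
\end{theorem}

\begin{proof}
The condition is sufficient by Propositions \ref{prop:orientable} and \ref{prop:exceptional}. For the converse, call a Brauer graph \emph{reduced} if it is not bipartite, has no bigons, and its algebra lies in $\cS$. By Lemma \ref{lem:reductions}(2) and the removal of bigons, it suffices to show that reduced graphs are exceptional.

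We claim that a reduced graph has no large face. Take a counterexample with the fewest edges, and a large face $F$ in it. By Proposition \ref{prop:large}, the boundary of $F$ is bipartite. So $\ell(F)$ is even, and $F$ is not the only face. Let $e$ be an edge between $F$ and another face $F'$. As $e$ is not a loop, $F'$ is not a monogon, and so $\ell(F')\geq3$. The rest of the boundary of $F$ joins the ends of $e$ by a walk of odd length. Hence the graph remains non-bipartite when $e$ is deleted. This gives a smaller reduced graph with a large face, which proves the claim.

Thus all faces of a reduced graph $\Gamma$ are monogons or triangles. Their number is even, since the perimeters sum to $2|E|$. Suppose that there are at least four. No two distinct triangles share an edge, because deleting it would give a reduced graph with a large face; an odd face would remain to keep it non-bipartite. The dual graph is connected and its leaves are the monogons. So there is exactly one triangle, and it is adjacent to three monogons. This is excluded by Lemma \ref{lem:three}.

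Therefore $\Gamma$ has two faces. Then $|E|\leq3$ and $|V|=|E|-2g$, where $g$ is the genus. If $g>0$, there is one vertex and both faces are triangles. Deleting an edge between them again gives a reduced graph with a large face. Hence $g=0$, and $\Gamma$ is exceptional.
\end{proof}

\section{Examples}\label{sec:5}

We first compare the formulas with two known computations.

\begin{example}
Let $\Gamma$ be a triangle with $\m=1$, and let $\kk$ be algebraically closed of characteristic $2$. Then $B_\Gamma\cong\kk A_4$, and Theorem \ref{thm:A} gives
$$3+\frac{1+u}{1-u}+\frac{2u^2(1+u)}{(1-u)(1-u^3)}=\frac{1+u^3}{(1-u^2)(1-u^3)}+\frac1{(1-u)^2}+2.$$
The right side is the sum of the Poincar\'e series of the cohomology of the centralizers $A_4$, $(\mathbb Z/2)^2$, $\mathbb Z/3$ and $\mathbb Z/3$, as it must be.
\end{example}

\begin{example}
The algebra $\kk\langle x,y\rangle/\langle x^2,y^2,xy+qyx\rangle$ is a quantized algebra of a single loop. Suppose that $q\in\kk^*$ is not a root of unity, and take $\theta=\nak$ in Theorem \ref{thm:homology}. No face contributes, and $\delta_j=1$ only for $j=1$. The Poincar\'e series of the Hochschild cohomology is $2+2u+u^2$, as found in \cite{BGMS}.
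\end{example}

We now revisit the three non-bipartite examples of \cite[Section 5]{LWX}, where $\m=1$ and $\operatorname{char}\kk=0$.

\begin{example}
For a single loop, $B_\Gamma=\kk[x,y]/\langle x^2,y^2\rangle$. Theorem \ref{thm:A} gives $\dim\hh^n(B_\Gamma)=n+3$ for $n\geq1$. This agrees with the K\"unneth formula, and with the value $5$ for $n=2$ in \cite[Example 5.1]{LWX}. The graph is exceptional, and $x^2=y^2=t$ is a semisimple deformation, although \cite{LWX} states that there is none.
\end{example}

\begin{example}
Two loops on a torus have a single face, of perimeter $4$. Corollary \ref{cor:A} gives $\dim\hh^2(B_\Gamma)=2$, whereas \cite[Example 5.2]{LWX} reports $6$. In the notation used there, the cocycles with parameters $\kappa_3,\dots,\kappa_6$ are coboundaries. For instance, $\alpha_{41}\mapsto\alpha_{2143}$ is the coboundary of $\alpha_1\mapsto\alpha_{321}$. By Theorem \ref{thm:semisimple}, this algebra has no semisimple deformation.
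\end{example}

\begin{example}
A loop with one pendant edge has faces of perimeters $1$ and $3$. Corollary \ref{cor:A} gives $\dim\hh^2(B_\Gamma)=4$, whereas \cite[Example 5.3]{LWX} reports $3$. The additional class comes from the triangular face. In the notation used there, it deforms $\alpha_1\alpha_2=0$ into $\alpha_1\alpha_2=te_2$. This graph is exceptional, so its algebra does have a semisimple deformation.
\end{example}

\appendix

\section{The homology of the pieces}\label{app}

We prove Lemma \ref{lem:pieces}. The differential of $\cC(\psi)$ is
$$d([a_1\cdots a_i]p)=\psi_{a_1}[a_2\cdots a_i]\,pa_1+(-1)^i[a_1\cdots a_{i-1}]\,a_ip.$$
The claim for trivial paths is clear. A closed path of length $n\geq1$ has $n$ turns when read cyclically, and we distinguish three cases.

\begin{enumerate}[\textit{Case} 1.]
\item All turns are vertex turns. The path is $C_v^r$, and $\gamma$ has length at most $1$. The piece has the basis $[\bar h]C_h^r$, $[\alpha_h]p_h$ for $h\in H_v$, and
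$$d([\alpha_h]p_h)=\psi_h[\bar h]C_h^r-[\overline{\rho h}]C_{\rho h}^r.$$
This map is bijective unless $\psi_{C_v}=1$. In that case its kernel is spanned by $y_v$ and its cokernel by $x_v$.

\item All turns are face turns. The path is $F^r$, of length $n=r\ell$ with $\ell=\ell(F)$, and $p$ has length at most $1$. For $h\in F$, let $\gamma_h\alpha_h$ be the rotation starting with $\alpha_h$. The piece has the basis $[\gamma_h\alpha_h]$ in degree $n$ and $[\gamma_h]\alpha_h$ in degree $n-1$. With $k=\varphi^{-1}h$,
$$d[\gamma_h\alpha_h]=\psi_k[\gamma_k]\alpha_k+(-1)^n[\gamma_h]\alpha_h.$$
Thus $d=S+(-1)^n$, where $S$ is a weighted cyclic shift with characteristic polynomial $X^\ell-\psi_F$ and one-dimensional eigenspaces. So $d$ is singular exactly when $\psi_F=(-1)^{(n+1)\ell}=(-1)^{(r+1)\ell}$. Its kernel and cokernel are then one-dimensional.

\item Both kinds of turns occur. Suppose that the piece contains some $[\gamma]p$. The turns inside $\gamma$ are face turns, and those inside $p$ are vertex turns. So the face turns form a single cyclic interval. The path is therefore uniquely a rotation of $a\gamma_0bp_0$, where $a,b$ are arrows, $a\gamma_0b$ is a face path and $bp_0a$ is a vertex path. Each of $a$ and $b$ may be placed in either $\gamma$ or $p$, and there is no other choice. So the piece has the basis
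$$[a\gamma_0b]p_0,\qquad[\gamma_0b]p_0a,\qquad[a\gamma_0]bp_0,\qquad[\gamma_0]bp_0a.$$
It has the form $\kk\to\kk^2\to\kk$. Both maps are non-zero, since
$$d([a\gamma_0b]p_0)=\psi_a[\gamma_0b]p_0a\pm[a\gamma_0]bp_0,\qquad d([\gamma_0b]p_0a)=\pm[\gamma_0]bp_0a.$$
Hence the piece is exact.\qed
\end{enumerate}

\end{document}
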